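\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\yw}{\mathsf{tree}\textnormal{-}\mu}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\wei}{\mathfrak{w}}
\newcommand{\Tab}{\mathsf{Tab}}

\title{Induced forests meet local certificates:\\
a short proof for bounded induced matching treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has \emph{induced matching treewidth} at most $k$ if it has a tree
decomposition in which no bag meets all edges of an induced matching of size
$k+1$. Lima, Milani\v{c}, Mur\v{s}i\v{c}, Okrasa, Rz\k{a}\.zewski, and
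\v{S}torgel [ESA 2024] showed that in such graphs \textsc{Max Weight Induced
Forest}, and hence \textsc{Min Weight Feedback Vertex Set}, can be solved in
time $n^{\Oh(k)}$.

We give a short proof of this theorem. We label every vertex of a maximal
induced forest with its parent and its depth, and show that the labels in a bag
are determined by $\Oh(k)$ labeled vertices and the intersection of two maximal
independent sets. Since the labels certify acyclicity one edge at a time, the
algorithm keeps no information about connected components and needs only one
recurrence.
\end{abstract}

\section{Introduction}

Dynamic programming over a tree decomposition is efficient whenever an optimal
solution has few possible states at each bag. Bounded treewidth guarantees this
by keeping the bags small, but large bags can be harmless too. For
\textsc{Max Weight Independent Set}, Yolov~\cite{Yolov} found a much weaker
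sufficient condition: no bag should meet all edges of a large induced matching.
The resulting parameter is now called \emph{induced matching treewidth} and is
denoted by $\yw$. Yolov proved that, in a decomposition witnessing
$\yw(G)\le k$, the maximal independent sets of an $n$-vertex graph $G$ have only
$n^{\Oh(k)}$ distinct intersections with any one bag. An algorithm follows at
once, because independence can be checked in each bag separately.

Acyclicity cannot be checked in this way, as a cycle may run through many bags.
Nevertheless, Lima, Milani\v{c}, Mur\v{s}i\v{c}, Okrasa, Rz\k{a}\.zewski, and
\v{S}torgel~\cite{Lima} obtained an $n^{\Oh(k)}$-time algorithm for
\textsc{Max Weight Induced Forest}. In this problem we are given a graph $G$
with weights $\wei\colon V(G)\to\mathbb{Q}_{\ge0}$, and we seek a heaviest set
$F\subseteq V(G)$ such that $G[F]$ is a forest. The complement of such a set is
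a feedback vertex set of minimum weight.

The proof in~\cite{Lima} has three parts. The first bounds the number of
non-leaf vertices of the solution in a bag, using four auxiliary forests and
three induced matchings. The second places the leaves in a maximal independent
set and constructs another small set of vertices, which tells the true leaves
from the ``impostors''. The third is a dynamic program over partitions of the
solution into components, verified by two inductions over the four node types of
a nice tree decomposition.

Bodlaender, Fomin, and Korhonen~\cite{BFK} later extended the theorem to induced
subgraphs of bounded treewidth satisfying a $\mathsf{CMSO}_2$ sentence, as
conjectured in~\cite{Lima}. They replace the first part by a short vertex cover
argument and retain a version of the second. In place of the third, they run an
automaton on an additional tree decomposition, which is built along with the
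solution. Recently, Nikabadi and Rz\k{a}\.zewski~\cite{NR} solved the same
general problem on much larger graph classes by branching, though in
quasipolynomial time.

The goal of this paper is to show that forests require little more than
independent sets do.

\section{Overview of our proof}

We reprove the main result of~\cite{Lima}.

\begin{theorem}[Lima et al.~\cite{Lima}]\label{thm:main}
Fix $k\ge1$. Given an $n$-vertex graph $G$ with $\yw(G)\le k$ and weights
$\wei\colon V(G)\to\mathbb{Q}_{\ge0}$, one can find an induced forest of maximum
weight in time $n^{\Oh(k)}$.
\end{theorem}

Let $F$ be a maximal induced forest and let $X$ be a bag. We root the components
of $F$ and use the resulting depth function three times.
\begin{itemize}
\item \emph{Depth modulo $3$.} Let $C$ consist of the upper ends of the edges of
$F$ that meet $X$. Each residue class of $C$ gives an induced matching, so $C$
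is small.
\item \emph{Depth modulo $2$.} The other vertices of $F\cap X$ are isolated in
$F\setminus C$, so we may add them to \emph{both} color classes of
$F\setminus C$. We extend the two sets to maximal independent sets. A vertex
lying in both has no neighbor in $F\setminus C$, so $C$ alone decides whether it
belongs to $F$. This removes the need for a second small set.
\item \emph{Depth itself.} Together with parent pointers, depths certify that
there is no cycle, and the certificate can be checked in each bag separately.
This removes the partitions, the nice tree decomposition, and the case analysis.
\end{itemize}

Several ingredients come from earlier work. The plan of listing the states of
maximal forests by means of a few guessed vertices and Yolov's lemma is
from~\cite{Lima}. Our set $C$ is a particular choice of the vertex cover used
in~\cite{BFK}. Similar bounds for forests crossing a cut were proved by Jaffke,
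Kwon, and Telle~\cite{JKT} and by Bergougnoux, Korhonen, and Razgon~\cite{BKR};
the latter also root the forest and split selected edges into induced matchings.
Parent pointers with depths are a standard certificate in distributed computing
(see, e.g.,~\cite{KKP}). What we add is the intersection of two independent
sets, and the observation that for our choice of $C$ the whole certificate has
only $n^{\Oh(k)}$ possible restrictions to a bag.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and recalls two tools, both of which are
also used in~\cite{Lima,BFK}. One computes the decomposition and is the only
result that we use without proof. The other is Yolov's lemma.
Section~\ref{sec:forest} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:conclusion} closes with a question.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For $S\subseteq V(G)$, the set $N(S)$ consists of
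the vertices outside $S$ with a neighbor in $S$, and $N[S]=S\cup N(S)$. We
identify an induced forest with its vertex set, and \emph{maximal} always refers
to inclusion. A matching is \emph{induced} if its endpoints span no further
edge. An edge \emph{touches} a set $X$ if at least one of its ends is in $X$.
Running times count an arithmetic operation on weights as one step.

\paragraph{Tree decompositions.}
A \emph{tree decomposition} $\cT=(T,\{X_t\}_{t\in V(T)})$ of $G$ assigns a
\emph{bag} $X_t\subseteq V(G)$ to each node of a tree $T$, so that every edge
lies inside some bag and, for every vertex, the nodes whose bags contain it form
a nonempty subtree. We root $T$ arbitrarily and let $V_t$ be the union of the
bags at $t$ and its descendants. By the subtree condition,
$V_s\cap X_t=X_s\cap X_t$ for each child $s$ of $t$, and $V_t\setminus X_t$ is
the disjoint union of the sets $V_s\setminus X_t$ over these children.

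\paragraph{Induced matching treewidth.}
Let $\mu_G(X)$ be the largest size of an induced matching of $G$ in which every
edge touches $X$. Put $\mu(\cT)=\max_t\mu_G(X_t)$. Then $\yw(G)$ is the least
value that $\mu(\cT)$ takes on a tree decomposition of $G$.

The next statement is the approximation algorithm of Dallard, Fomin, Golovach,
Korhonen, and Milani\v{c} combined with a reduction of Yolov; see Theorem~1.1
of~\cite{DFGKM} and the discussion in Section~1 there.

\begin{theorem}[Dallard et al.~\cite{DFGKM}, Yolov~\cite{Yolov}]\label{thm:decomp}
Given $k\ge1$ and an $n$-vertex graph $G$ with $\yw(G)\le k$, one can compute a
tree decomposition $\cT$ of $G$ with $\mu(\cT)\le8k$ in time
$2^{\Oh(k^2)}n^{\Oh(k)}$.
\end{theorem}

We state Yolov's lemma in a form suited to induction. For completeness we
include a direct proof, adapted from the classical way of counting maximal
independent sets in graphs without large induced matchings
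(see~\cite{Alekseev,BY}).

\begin{lemma}[Yolov~\cite{Yolov}]\label{lem:yolov}
Let $G$ have at most $n$ vertices, where $n\ge2$, and let $X\subseteq V(G)$
satisfy $\mu_G(X)\le k$. In time $n^{\Oh(k+1)}$ one can list at most $n^{2k}$
subsets of $X$, among them $I\cap X$ for every independent set $I$ with
$X\subseteq N[I]$. In particular, this covers every maximal independent set $I$
of $G$.
\end{lemma}

\begin{proof}
We use induction on $k$. We always list $X$, which handles the case
$X\subseteq I$. For $k=0$ this is the only case, as the vertices of $X$ are
isolated.

For $k\ge1$, order $V(G)$ so that $X$ comes first. For each ordered pair $(u,v)$
of adjacent vertices with $u\in X$, let $G'$ be induced by the vertices that
precede $v$ and lie outside $N[\{u,v\}]$, and let $X'=X\cap V(G')$. Every
induced matching of $G'$ can be extended by $uv$, so $\mu_{G'}(X')\le k-1$. For
each set $J$ listed for $(G',X')$, we list $J$ if $v\notin X$, and
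$X\setminus N(J\cup\{v\})$ if $v\in X$. This gives at most
$1+n(n-1)n^{2k-2}\le n^{2k}$ sets, within the stated time.

Now let $I$ be as in the statement, with $X\not\subseteq I$. Scan $I$ in order,
stopping as soon as every vertex of $X\setminus I$ has a scanned neighbor. Let
$v$ be the last vertex scanned and let $I'$ be the set of earlier ones. Some
$u\in X\setminus I$ is adjacent to $v$ and has no neighbor in $I'$. For this
pair $(u,v)$ we have $I'\subseteq V(G')$. Moreover, $X'\subseteq N[I']$: a
vertex of $X'\cap I$ lies in $I'$, and a vertex of $X'\setminus I$ has a scanned
neighbor other than $v$. So $J=I'\cap X$ is listed for $(G',X')$. If
$v\notin X$, then all of $X$ precedes $v$, and $I\cap X=J$. If $v\in X$, then
$J=I'$, and $I\cap X=X\setminus N(J\cup\{v\})$ by the stopping rule and the
independence of $I$.
\end{proof}

\section{Solving \textsc{Max Weight Induced Forest}}\label{sec:forest}

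Throughout this section, $G$ is a graph with $n\ge2$ vertices and nonnegative
weights $\wei$, and $k\ge1$.

A \emph{labeling} $\lambda$ of a set $X\subseteq V(G)$ gives each $v\in X$
either the blank label $\bot$ or a pair $(p(v),d(v))$, where $p(v)\in V(G)$ and
$d(v)$ is a nonnegative integer. Its \emph{support} is the set of non-blank
vertices, and $\wei(\lambda)$ is the total weight of the support. For $u,v$ in
the support, we say that $u$ \emph{points to} $v$ if $p(u)=v$ and $d(u)>d(v)$.
The labeling is \emph{valid} if, for every edge of $G$ with both ends in the
support, one end points to the other.

\begin{observation}\label{obs:valid}
The support of a valid labeling induces a forest.
\end{observation}

\begin{proof}
Suppose that it contains a cycle, and let $u$ maximize $d$ on this cycle.
Neither neighbor of $u$ on the cycle points to $u$. So $u$ points to both of
them, although $p(u)$ is a single vertex.
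\end{proof}

Conversely, given an induced forest $F$, fix a root in each of its components.
For $v\in F$, let $d(v)$ be the depth of $v$ and let $p(v)$ be its parent, with
$d(v)=0$ and $p(v)=v$ if $v$ is a root. Leaving all other vertices blank, we
obtain a valid labeling $\lambda_F$ of $V(G)$ with support $F$.

Our main lemma says that, for maximal $F$, there are few possibilities for
$\lambda_F$ on a bag.

\begin{lemma}\label{lem:list}
Given $X\subseteq V(G)$ with $\mu_G(X)\le k$, one can compute in time
$n^{\Oh(k)}$ a list of valid labelings of $X$ that contains $\lambda_F|_X$ for
every maximal induced forest $F$ of $G$.
\end{lemma}

The second lemma has nothing to do with forests. It is the standard dynamic
program for constraints arranged along a tree (see, e.g.,~\cite{DP}).

\begin{lemma}\label{lem:dp}
Suppose that we are given a tree decomposition $(T,\{X_t\}_{t\in V(T)})$ of $G$
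and, for each node $t$, a list $\Lambda_t$ of labelings of $X_t$. In time
polynomial in $n$, $|V(T)|$, and $\max_t|\Lambda_t|$, one can find a heaviest
labeling $\lambda$ of $V(G)$ with $\lambda|_{X_t}\in\Lambda_t$ for all $t$, if
there is any.
\end{lemma}

We first derive the theorem from the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a tree decomposition $\cT$ with $\mu(\cT)\le8k$ by
Theorem~\ref{thm:decomp}. Apply Lemma~\ref{lem:list}, with $8k$ in place of $k$,
to every bag, and pass the resulting lists to Lemma~\ref{lem:dp}. The
decomposition and the lists are computed in time $n^{\Oh(k)}$, which also bounds
their sizes, so the total time is $n^{\Oh(k)}$.

As the weights are nonnegative, some optimal solution $F$ is a maximal induced
forest. The restriction of $\lambda_F$ to each bag is on the list of that bag,
so the algorithm finds a labeling $\lambda$ of weight at least that of $F$.
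Since $\lambda$ is valid on every bag and every edge lies in a bag, $\lambda$ is
valid. By Observation~\ref{obs:valid}, its support is an induced forest, and
hence an optimal one.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:list}}

Let $F$ be a maximal induced forest, rooted as in the definition of $\lambda_F$.

\paragraph{The parents.}
Let $C$ be the set of vertices $c\in F$ that have a child $c'$ such that the
edge $cc'$ touches $X$. Fix one such child $c'$ for each $c\in C$.

\begin{claim}\label{clm:C}
$|C|\le3k$.
\end{claim}

\begin{proof}
Let $a,b\in C$ be distinct, with $d(a)\equiv d(b)\equiv i\pmod3$. Then $a'$ and
$b'$ are distinct and have depth $i+1$ modulo $3$. Every edge of $G[F]$ joins a
parent to a child one level deeper. So an edge among $a,b,a',b'$ has its parent
in $\{a,b\}$ and its child in $\{a',b'\}$, and is therefore $aa'$ or $bb'$.
Thus, for each $i\in\{0,1,2\}$, the edges $cc'$ with $d(c)\equiv i\pmod 3$ form
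an induced matching of $G$. They all touch $X$, so there are at most $k$ of them.
\end{proof}

\paragraph{The rest of the bag.}
Let $Z=(F\cap X)\setminus C$. By the definition of $C$, a vertex $z\in Z$ has no
children, and its parent, if it has one, lies in $C$. Hence $z$ has no neighbor
in $F\setminus C$, it has at most one neighbor in $C$, and
\begin{equation}\label{eq:label}
\lambda_F(z)=
\begin{cases}
(c,\,d(c)+1)&\text{if }N(z)\cap C=\{c\},\\
(z,\,0)&\text{if }N(z)\cap C=\emptyset.
\end{cases}
\end{equation}
It also follows that, for $j\in\{0,1\}$, the set
$Z\cup\{v\in F\setminus C: d(v)\equiv j\pmod2\}$ is independent. Extend it to a
maximal independent set $I_j$ of $G$, and put $J_j=I_j\cap X$.

\begin{claim}\label{clm:Z}
$Z=\{v\in(J_0\cap J_1)\setminus C : |N(v)\cap C|\le1\}$.
\end{claim}

\begin{proof}
We have just seen that every vertex of $Z$ belongs to the right-hand side.
Conversely, let $v$ belong to the right-hand side. As $v\in I_0\cap I_1$, it has
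no neighbor in $I_0\cup I_1\supseteq F\setminus C$. So $v$ has at most one
neighbor in $F$, and $F\cup\{v\}$ induces a forest. By maximality $v\in F$, and
since $v\in X\setminus C$, we get $v\in Z$.
\end{proof}

\paragraph{Construction of the list.}
Try every set $C\subseteq V(G)$ of size at most $3k$, every assignment of labels
from $V(G)\times\{0,\dots,n-1\}$ to its vertices, and every pair $J_0,J_1$ of
sets listed for $X$ by Lemma~\ref{lem:yolov}. The number of choices is at most
\[
(n^3+1)^{3k}\cdot n^{4k}=n^{\Oh(k)}.
\]
For each choice, define $Z$ by the formula in Claim~\ref{clm:Z}. Give the
vertices of $C\cap X$ their chosen labels, label $Z$ according
to~\eqref{eq:label}, and leave the rest of $X$ blank. Put this labeling on the
list if it is valid. Each choice takes polynomial time. By Claims~\ref{clm:C}
and~\ref{clm:Z} and by~\eqref{eq:label}, for every maximal induced forest $F$
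some choice produces the valid labeling $\lambda_F|_X$. \qed

\subsection{Proof of Lemma~\ref{lem:dp}}

Call a labeling of $V_t$ \emph{feasible at $t$} if its restriction to $X_r$ lies
in $\Lambda_r$ whenever $r$ is $t$ or a descendant of $t$. For
$\sigma\in\Lambda_t$, let $\Tab_t[\sigma]$ be the largest weight of a labeling
that is feasible at $t$ and extends $\sigma$, where $\max\emptyset=-\infty$.

Recall that, for the children $s$ of $t$, the sets $V_s$ overlap only inside
$X_t$, and that $V_s\cap X_t=X_s\cap X_t$. So a feasible extension of $\sigma$
amounts to a separate choice, for each child $s$, of a labeling that is feasible
at $s$ and agrees with $\sigma$ on $X_s\cap X_t$. Counting each vertex once, we
obtain
\[
\Tab_t[\sigma]=\wei(\sigma)+\sum_{s\text{ child of }t}\;
\max_{\substack{\tau\in\Lambda_s\\ \tau=\sigma\text{ on }X_s\cap X_t}}
\Bigl(\Tab_s[\tau]-\wei(\tau|_{X_s\cap X_t})\Bigr),
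\]
where the sum is empty if $t$ is a leaf. Evaluating this from the leaves upward
requires comparing $|\Lambda_s|\cdot|\Lambda_t|$ pairs of labelings for each
edge $st$ of $T$. The largest entry at the root is the optimal weight, and
following the maximizing choices back down the tree gives a labeling that
attains it. \qed

\section{Conclusion}\label{sec:conclusion}

Once a forest is recorded together with its certificate of acyclicity, it can be
found by the same recurrence as an independent set. Our argument does not cover
the general theorem of Bodlaender, Fomin, and Korhonen~\cite{BFK}, and it is
natural to ask whether that theorem has an equally short proof. A first step
would be a simple certificate for having treewidth at most $r$ that can be
checked within single bags and that, for maximal solutions, has only
polynomially many restrictions to each bag.

\end{document}
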